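\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{prob}{Problem}

\begin{document}

\title{Compatible Cycle Decompositions via Row Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjectured strengthening of the cycle double cover theorem says that every $6$-edge-connected eulerian graph has a cycle decomposition compatible with any given $2$-transition system. We do not settle this conjecture, but we prove it with $18$ in place of $6$; the best earlier bound known to us is $80$. We also show that the edge-connectivity needed for $k$-transition systems is linear in $k$, and that an eulerian weight has a faithful cycle cover if every edge cut weighs more than four times the heaviest edge.
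\end{abstract}

\noindent
{\bf Keywords:} eulerian graph, transition system, compatible cycle decomposition, faithful cover, row graph.

\section{Introduction and definitions}

Graphs are finite and may have parallel edges, but no loops. Cycles are connected, and two parallel edges form a cycle. A graph or an edge set is \textit{eulerian} if all its degrees are even. We identify a spanning tree with its edge set, and we write $N(v)$ and $N[v]$ for the open and the closed neighborhood of a vertex $v$. Other notation follows \cite{BM}.

\begin{definition}\label{d:transition}
Let $G$ be an eulerian graph.\\
{\bf (a)} A $k$-transition system of $G$ prescribes, for every vertex $v$, a partition of the edges at $v$ into classes of size at most $k$.\\
{\bf (b)} A compatible cycle decomposition (CCD) is a partition of $E(G)$ into cycles, none of which contains two edges of one class.\\
{\bf (c)} The system is admissible if no class contains more than half of the edges of an edge cut.
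\end{definition}

Admissibility is necessary for a CCD. It is not sufficient: decompose $K_5$ into two $5$-cycles and take as classes the pairs of consecutive edges of these cycles. The following conjecture is recorded by DeVos \cite{D}.

\begin{con}\label{c:six}
Every $6$-edge-connected eulerian graph with a $2$-transition system has a CCD.
\end{con}

Double every edge of a $3$-edge-connected graph and let the two copies of each edge form a class at both ends. A CCD is then a cycle double cover of the original graph. Thus Conjecture \ref{c:six} contains the cycle double cover theorem, which was proved by OpenAI in 2026, see \cite{O}.

Most other positive results restrict either the graph or the system. An admissible system has a CCD if the graph is planar \cite{FF} or, more generally, has no $K_5$-minor \cite{FZ}. Ulyanov \cite{U} recently proved Sabidussi's conjecture, in which the minimum degree is at least $4$ and the classes are the transitions of one eulerian trail. For arbitrary graphs and arbitrary $2$-transition systems, DeVos \cite{D} reports a proof that edge-connectivity $80$ suffices, and he asks for a better bound. We know of no later improvement.

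Our arguments do not require a forbidden pair of edges to have a common vertex, so we work in the following setting.

\begin{definition}\label{d:conflict}
A conflict graph for $G$ is a simple graph $Q$ with $V(Q)=E(G)$. Two edges of $G$ conflict if they are adjacent in $Q$. A compatible $q$-coloring of $(G,Q)$ is a coloring of $E(G)$ with the colors $0,1,\dots,q-1$ such that\\
(i) conflicting edges have different colors and\\
(ii) every color class is eulerian.
\end{definition}

A $k$-transition system defines a conflict graph of maximum degree at most $2k-2$, in which two edges conflict if they share a class. Splitting the color classes of a compatible coloring into cycles then gives a CCD.

Our main result is the following.

\begin{thm}\label{main}
Let $G$ be an eulerian graph with nine edge-disjoint spanning trees, and let $Q$ be a conflict graph for $G$ of maximum degree at most $2$. Then $(G,Q)$ has a compatible $4$-coloring.
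\end{thm}

Every $2t$-edge-connected graph has $t$ edge-disjoint spanning trees \cite{NW,T}. Hence we obtain

\begin{cor}\label{cor:18}
Every $18$-edge-connected eulerian graph with a $2$-transition system has a CCD.
\end{cor}

This falls short of Conjecture \ref{c:six}, which remains open for the edge-connectivities $6,8,\dots,16$. For larger classes we determine the order of magnitude of the connectivity needed.

\begin{thm}\label{t:linear}
Let $\Delta\geq 1$, let $G$ be an eulerian graph with $10\Delta-2$ edge-disjoint spanning trees, and let $Q$ be a conflict graph for $G$ of maximum degree at most $\Delta$. Then $(G,Q)$ has a compatible $(2\Delta+1)$-coloring.
\end{thm}

\begin{cor}\label{cor:linear}
For $k\geq 2$, every $(40k-44)$-edge-connected eulerian graph with a $k$-transition system has a CCD.
\end{cor}

Edge-connectivity $2k-2$ does not suffice, as shown by $2k-2$ parallel edges of which $k$ form a class. When the classes are bundles of parallel edges, a CCD is a faithful cycle cover. In this case we obtain a much better constant, see Section 5.

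Four colors cannot be enough in Conjecture \ref{c:six}, since the Petersen graph has no double cover by four eulerian subgraphs. This leads to the following question.

\begin{prob}
Does every $8$-edge-connected eulerian graph with a $2$-transition system have a compatible $4$-coloring?
\end{prob}

We follow the scheme which Fleischner, H\"aggkvist and Hoffmann-Ostenhof \cite{FHH} used for cycle double covers from Kotzig frames. They display the local color choices as the columns of a row graph and correct the parities color by color with joins. A connected row supplies the decisive join, and the last color needs no correction. In \cite{FHH} the connected row is a hypothesis. We instead produce connected rows, by means of a theorem of Aharoni and Berger \cite{AB}. The use of joins in disjoint spanning trees goes back to Jaeger \cite{J}. In the following variant of the row graphs of \cite{FHH}, the columns are cliques and are indexed by edges.

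\begin{definition}\label{d:row}
An $r$-row graph over $G$ is a simple graph $R$ with vertex set $E(G)\times\{1,\dots,r\}$ in which every column $C_e=\{e\}\times\{1,\dots,r\}$ is a clique. A tree system of $R$ is a sequence $T_1,\dots,T_r$ of spanning trees of $G$ such that $\bigcup_{i}(T_i\times\{i\})$ is independent in $R$.
\end{definition}

The trees of a tree system are edge-disjoint, because the columns are cliques. We need two particular row graphs.

\begin{definition}\label{d:two}
Let $Q$ be a conflict graph for $G$. In both graphs below, distinct columns $C_e$ and $C_f$ are joined by edges only if $e$ and $f$ conflict.\\
{\bf (a)} $R(Q)$ is the $3$-row graph in which, for conflicting $e$ and $f$, the vertices $(e,i)$ and $(f,j)$ are adjacent if and only if $\{i,j\}\neq\{2,3\}$.\\
{\bf (b)} $R_\Delta(Q)$ is the $2\Delta$-row graph in which, for conflicting $e$ and $f$, the vertices $(e,i)$ and $(f,j)$ are adjacent if and only if $|i-j|\leq 1$.\\
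{\bf (c)} A tree system of $R(Q)$ is sparse if $T_1\cup T_2\cup T_3$ contains fewer than half of the vertices of each odd cycle of $Q$.
\end{definition}

\section{Row graphs and compatible colorings}

For $U\subseteq V(G)$, a \textit{$U$-join} is an edge set whose vertices of odd degree are exactly those of $U$. We use the following standard fact throughout.

\begin{lemma}\label{l:join}
Let $T$ be a spanning tree of $G$ and let $U\subseteq V(G)$ have even size. Then $T$ contains a $U$-join.
\end{lemma}

\begin{proof}
Pair the vertices of $U$ and take the symmetric difference of the paths of $T$ which connect the pairs.
\end{proof}

In every application, $U$ is the set of vertices of odd degree of some edge set, so $|U|$ is even.

\begin{thm}\label{t:switch}
Let $G$ be eulerian and let $Q$ be a conflict graph for $G$ of maximum degree at most $2$. If $R(Q)$ has a sparse tree system, then $(G,Q)$ has a compatible $4$-coloring.
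\end{thm}

\begin{proof}
Let $T_1,T_2,T_3$ be a sparse tree system and set $F=T_1\cup T_2\cup T_3$. By Def.~\ref{d:two}(a), if two edges of $F$ conflict, then one lies in $T_2$ and the other in $T_3$.

Call an edge a \textit{guard} if it conflicts with an edge of $T_1$. We appoint one further guard on each odd cycle of $Q$ which does not meet $T_1$. By sparseness, such a cycle has two consecutive vertices outside $F$, and we take one of them. The following properties hold.\\
{\bf (i)} No guard lies in $F$.\\
{\bf (ii)} Every odd cycle of $Q$ contains a guard.\\
{\bf (iii)} Every guard has at most one neighbor in $Q$ which is a guard or lies in $T_2\cup T_3$.\\
For (iii), note that a guard has at most two neighbors in $Q$. One of them either lies in $T_1$, or lies outside $F$ and is not a guard.

By (iii) we can color the guards with $2$ and $3$ so that conflicting guards get different colors, and so that no guard of color $a$ conflicts with an edge of $T_a$. For $a=2,3$, let $U_a$ be the set of vertices of $G$ incident with an odd number of guards of color $a$. Give color $a$ to the edges of a $U_a$-join contained in $T_a$. By (i) and since $T_2\cap T_3=\emptyset$, no edge is colored twice. The color classes $2$ and $3$ are now eulerian, and neither contains two conflicting edges.

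By (ii), the edges which are still uncolored induce a bipartite subgraph of $Q$. Color this subgraph properly with $0$ and $1$. Then Def.~\ref{d:conflict}(i) holds. Every edge of $T_1$ has color $0$ or $1$ and conflicts only with guards. Hence we may switch the colors $0$ and $1$ on any subset of $T_1$ without violating Def.~\ref{d:conflict}(i).

Let $U_1$ be the set of vertices incident with an odd number of edges of color $1$, and switch on a $U_1$-join contained in $T_1$. Afterwards the color classes $1$, $2$ and $3$ are eulerian. Since $G$ is eulerian, so is the color class $0$.
\end{proof}

\begin{thm}\label{t:switch2}
Let $G$ be eulerian and let $Q$ be a conflict graph for $G$ of maximum degree at most $\Delta$. If $R_\Delta(Q)$ has a tree system, then $(G,Q)$ has a compatible $(2\Delta+1)$-coloring.
\end{thm}

\begin{proof}
Let $T_1,\dots,T_{2\Delta}$ be a tree system. For every edge of $T_i$ reserve the colors $i-1$ and $i$, and give it color $i$. By Def.~\ref{d:two}(b), conflicting tree edges have disjoint sets of reserved colors.

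Color the other edges one at a time, avoiding every color which is reserved for, or already used on, a conflicting edge. This is possible since at most $2\Delta$ of the $2\Delta+1$ colors are excluded. Now Def.~\ref{d:conflict}(i) holds, and it continues to hold when tree edges are switched between their reserved colors.

For $i=1,\dots,2\Delta$ in turn, let $U$ be the set of vertices of odd degree in the current color class $i-1$. Switch the colors $i-1$ and $i$ on a $U$-join contained in $T_i$. This makes the class $i-1$ eulerian and leaves the classes $0,\dots,i-2$ unchanged. At the end the class $2\Delta$ is eulerian too, because $G$ is.
\end{proof}

\section{Connectivity and tree systems}

For a simplicial complex $K$, let $\eta(K)$ be the largest integer $h$ such that $K$ is topologically $(h-2)$-connected. Thus $\eta(K)=0$ if $K$ has no vertex, $\eta(K)\geq1$ otherwise, and $\eta(K)=\infty$ if $K$ is contractible. The subcomplex induced by a vertex set $S$ is denoted by $K[S]$. We use three standard facts, see \cite{B}.\\
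{\bf (F1)} The join of two complexes satisfies $\eta(K*L)\geq\eta(K)+\eta(L)$.\\
{\bf (F2)} The faces of $K$ with at most $t$ vertices form a complex $L$ with $\eta(L)\geq\min\{\eta(K),t\}$.\\
{\bf (F3)} If $y$ is a vertex of $K$ with link $L$, then $\eta(K)\geq\min\{\eta(K-y),\eta(L)+1\}$.

\begin{thm}[Aharoni and Berger \cite{AB}]\label{t:AB}
Let $M$ be a matroid with rank function $\rho$ and let $K$ be a simplicial complex, both on the ground set $W$. If
$$\eta(K[S])\geq\rho(W)-\rho(W-S)\quad\text{for every }S\subseteq W,$$
then some basis of $M$ is a face of $K$.
\end{thm}

\begin{cor}\label{cor:hall}
Let $G$ have $t\geq1$ edge-disjoint spanning trees and let $K$ be a simplicial complex on $W=E(G)\times\{1,\dots,r\}$. Suppose that $\eta(K[S])\geq |S|/t$ for every $S\subseteq W$. Then $G$ has spanning trees $T_1,\dots,T_r$ such that $\bigcup_i(T_i\times\{i\})$ is a face of $K$.
\end{cor}

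\begin{proof}
Let $M$ be the direct sum of $r$ copies of the cycle matroid of $G$, one on each row. For $S\subseteq W$ set $S_i=\{e:(e,i)\in S\}$, and let $c_i$ be the number of components of $G-S_i$. Each of the $t$ spanning trees has at least $c_i-1$ edges in $S_i$. Therefore
$$\rho(W)-\rho(W-S)=\sum_{i=1}^r(c_i-1)\leq\sum_{i=1}^r\frac{|S_i|}{t}=\frac{|S|}{t},$$
and Theorem \ref{t:AB} applies.
\end{proof}

For a simple graph $\Gamma$, we write $\eta(\Gamma)$ for the value of $\eta$ on the complex of independent sets of $\Gamma$. The next lemma and its corollary are familiar estimates for such complexes, compare \cite{M}.

\begin{lemma}\label{l:neighbors}
Let $x$ be a vertex of $\Gamma$ and let $y_1,\dots,y_d$ be its neighbors, in any order. Set
$$D_j=\{y_1,\dots,y_{j-1}\}\cup N[y_j].$$
Then $\eta(\Gamma)\geq 1+\min_j\eta(\Gamma-D_j)$, where the minimum is $\infty$ if $d=0$.
\end{lemma}

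\begin{proof}
Apply (F3) to $y_1,\dots,y_d$ in turn. In step $j$, the link of $y_j$ is the complex of independent sets of $\Gamma-D_j$. After the last step $x$ is isolated, so the remaining complex is a cone and hence contractible.
\end{proof}

\begin{cor}\label{cor:degree}
If $\Gamma$ has maximum degree at most $d$, where $d\geq1$, then $\eta(\Gamma)\geq |V(\Gamma)|/(2d)$.
\end{cor}

\begin{proof}
In Lemma \ref{l:neighbors} we have $D_j\subseteq N(x)\cup N(y_j)$, so $|D_j|\leq 2d$. The claim follows by induction on $|V(\Gamma)|$.
\end{proof}

\section{Proof of the main result}

For $R(Q)$ we need a better estimate than Corollary \ref{cor:degree}. The absence of edges between the second and the third row in distinct columns is used in the last paragraph of the next proof.

\begin{lemma}\label{l:nine}
Let $Q$ be a conflict graph of maximum degree at most $2$ and abbreviate $R(Q)$ by $R$. Let $P$ be a component of $Q$ and let $S\subseteq V(P)\times\{1,2,3\}$. Then $\eta(R[S])\geq|S|/9$.
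\end{lemma}

\begin{proof}
Let $P_S$ be the subgraph of $P$ induced by those $e$ with $C_e\cap S\neq\emptyset$, and let $c(S)=|V(P_S)|$. We first show by induction on $|S|$ that
$$\eta(R[S])\geq c(S)/3\quad\text{if $P_S$ is a forest.}\eqno(*)$$
This is clear for $S=\emptyset$. Otherwise choose a vertex $e$ of degree at most $1$ in $P_S$, and apply Lemma \ref{l:neighbors} to $R[S]$ with some $x\in C_e\cap S$. Each $D_j$ lies in the columns of the vertices at distance at most $2$ from $e$ in $P_S$. There are at most three such vertices, so $c(S-D_j)\geq c(S)-3$. Now $(*)$ follows by induction.

Since $|S|\leq 3c(S)$, the lemma holds if $P_S$ is a forest. We may therefore assume that $P$ is a cycle $e_0e_1\dots e_{\ell-1}$ and that $S$ meets all its columns. Indices are read modulo $\ell$, and we write $C_i$ for $C_{e_i}$. If $\ell=3$, then $\eta(R[S])\geq1\geq|S|/9$. So let $\ell\geq4$.

Choose $x\in C_0\cap S$. Order its neighbors in $R[S]$ so that those in $C_0\cup C_1$ come before those in $C_{-1}$. The sets of Lemma \ref{l:neighbors} then satisfy
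$$
\begin{array}{ll}
D_j\subseteq C_{-1}\cup C_0\cup C_1 &\text{if } y_j\in C_0,\\[2pt]
D_j\subseteq C_0\cup C_1\cup C_2 &\text{if } y_j\in C_1,\\[2pt]
D_j\subseteq C_{-2}\cup C_{-1}\cup C_0\cup(C_1\cap N(x))\quad &\text{if } y_j\in C_{-1}.
\end{array}
$$
In each case $S-D_j$ misses the column of $y_j$, so $(*)$ applies to $S-D_j$. Moreover $c(S-D_j)\geq\ell-4$. Hence
$$\eta(R[S])\geq1+\frac{\ell-4}{3}=\frac{3\ell-3}{9},$$
which proves the lemma if $|S|\leq3\ell-3$.

It remains to consider $|S|\geq3\ell-2$. The $\ell$ pairs $\{(e_i,2),(e_{i+1},3)\}$ are disjoint and at most two of their vertices are missing from $S$. So one pair is contained in $S$, and we may assume that it is the pair with $i=0$. Repeat the above argument with $x=(e_0,2)$. The vertex $(e_1,3)$ is not adjacent to $x$, and since $\ell\geq4$ it does not lie in $C_{-2}\cup C_{-1}\cup C_0$. Thus it belongs to $S-D_j$ whenever $y_j\in C_{-1}$. Consequently $c(S-D_j)\geq\ell-3$ in all three cases, and
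$$\eta(R[S])\geq1+\frac{\ell-3}{3}=\frac{\ell}{3}\geq\frac{|S|}{9},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each component $P$ of $Q$ we define a complex $K_P$ on $V(P)\times\{1,2,3\}$. If $P$ is not an odd cycle, its faces are all subsets which are independent in $R(Q)$. If $P$ is an odd cycle of length $\ell$, we keep only the independent subsets with at most $(\ell-1)/2$ vertices.

We claim that $\eta(K_P[S])\geq|S|/9$ for every $S\subseteq V(P)\times\{1,2,3\}$. In the first case this is Lemma \ref{l:nine}. In the second case it follows from Lemma \ref{l:nine} and (F2), because $\ell\geq3$ gives
$$\frac{\ell-1}{2}\geq\frac{\ell}{3}\geq\frac{|S|}{9}.$$

Let $K$ be the join of all the complexes $K_P$. By (F1), $\eta(K[S])\geq|S|/9$ for every $S\subseteq V(R(Q))$. Corollary \ref{cor:hall} with $t=9$ yields spanning trees $T_1,T_2,T_3$ such that $\bigcup_i(T_i\times\{i\})$ is a face of $K$.

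No edge of $R(Q)$ joins columns belonging to different components of $Q$, so this face is independent in $R(Q)$. Hence $T_1,T_2,T_3$ is a tree system, and it is sparse by the choice of $K_P$ for odd cycles. Theorem \ref{t:switch} now gives a compatible $4$-coloring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:linear}]
A vertex of $R_\Delta(Q)$ has $2\Delta-1$ neighbors in its own column, and at most three neighbors in each of at most $\Delta$ other columns. So its degree is at most $5\Delta-1$. By Corollary \ref{cor:degree},
$$\eta(R_\Delta(Q)[S])\geq\frac{|S|}{10\Delta-2}$$
for every vertex set $S$. Corollary \ref{cor:hall}, applied to the complex of independent sets, yields a tree system of $R_\Delta(Q)$. Theorem \ref{t:switch2} completes the proof.
\end{proof}

\section{An application to faithful covers}

Let $p$ assign a positive integer to every edge of a graph $G$, and let $G_p$ arise from $G$ by replacing each edge $e$ by $p(e)$ parallel copies. The weight $p$ is \textit{eulerian} if $G_p$ is eulerian. A \textit{faithful cover} of $(G,p)$ is a list of cycles of $G$ which covers every edge $e$ exactly $p(e)$ times. Equivalently, it is a CCD of $G_p$ in which the copies of each edge form a class at both ends.

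Admissibility now means that $p(D)\geq2p(e)$ for every edge cut $D$ and every $e\in D$. For eulerian weights, this condition is sufficient in planar graphs \cite{S} and in graphs without a Petersen minor \cite{AGZ}. Seymour \cite{S} conjectured that it is sufficient in every graph if all weights are even. Eulerian weights with values in $\{1,2\}$ have a faithful cover in every graph with a nowhere-zero $4$-flow, see \cite{Z}. The next theorem allows all graphs and all eulerian weights, at the price of a stronger condition.

\begin{thm}\label{t:faithful}
Let $p$ be an eulerian weight of $G$ whose values are at most $k$. Suppose that every edge $e$ lies in a subgraph $H$ of $G$ such that $H_p$ has $2p(e)+1$ edge-disjoint spanning trees. Then $G$ has $2k+1$ eulerian edge sets which together cover every edge $e$ exactly $p(e)$ times. In particular, $(G,p)$ has a faithful cover.
\end{thm}

The number $2p(e)+1$ cannot be replaced by $2p(e)-2$. Indeed, for $k\geq3$, two parallel edges with weights $k$ and $k-2$ have no faithful cover.

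Here the connected rows come from the following result instead of Theorem \ref{t:AB}. We state it for cycle matroids only.

\begin{thm}[van den Heuvel and Thomass\'e \cite{HT}]\label{t:HT}
Suppose that a graph $H$ has a list of $q$ forests in which every edge $e$ occurs exactly $u(e)$ times. Then one can assign to every edge $e$ a set of $u(e)$ cyclically consecutive elements of $\mathbb Z_q$ such that, for every $x\in\mathbb Z_q$, the edges whose set contains $x$ form a forest.
\end{thm}

\begin{lemma}\label{l:rows}
Let $p$ be a weight of $H$ whose values are at most $k$, and let $H_p$ have $2k+1$ edge-disjoint spanning trees. Then there are sets $E_0,\dots,E_{2k}\subseteq E(H)$ such that\\
(i) every edge $e$ lies in exactly $p(e)$ of them,\\
(ii) every $E_i$ contains a spanning tree $T_i$ of $H$,\\
(iii) $E_i\cap E_{i+1}=\emptyset$ for $0\leq i<2k$.
\end{lemma}

\begin{proof}
Set $q=2k+1$. The trees of $H_p$ give a list of $q$ spanning trees of $H$, in which every edge $e$ occurs $u(e)\leq p(e)$ times. Apply Theorem \ref{t:HT}. The $q$ resulting forests have $q(|V(H)|-1)$ edges in total, so each of them is a spanning tree.

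Extend the set assigned to $e$ to a set $I_e$ of $p(e)$ cyclically consecutive elements, and put
$$E_i=\{e\in E(H): ik \bmod q\in I_e\}.$$
Since $k$ and $q$ are coprime, $ik$ runs through $\mathbb Z_q$. This gives (i) and (ii). The elements $ik$ and $(i+1)k$ have cyclic distance $k$, whereas two elements of $I_e$ have cyclic distance at most $k-1$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:faithful}]
We use induction on $|E(G)|$; the claim is trivial if $G$ has no edges. Since the empty set is eulerian, we may assume that some edge has weight $k$. Let $H$ be a subgraph containing this edge such that $H_p$ has $2k+1$ edge-disjoint spanning trees. We may take $H$ to be induced.

Let $G'$ arise from $G$ by deleting $E(H)$ and identifying the vertices of $H$. The restriction of $p$ to $G'$ is eulerian. It also satisfies the hypothesis of the theorem, because under the identification a spanning tree of a subgraph becomes a connected spanning subgraph of its image. By induction, $G'$ has eulerian edge sets $A_0,\dots,A_{2k}$ covering every $e\in E(G')$ exactly $p(e)$ times.

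Take $E_i$ and $T_i$ from Lemma \ref{l:rows} and set $B_i=A_i\cup E_i\subseteq E(G)$. The sets $B_i$ cover every edge $e$ of $G$ exactly $p(e)$ times, and all their vertices of odd degree lie in $V(H)$.

For $i=0,\dots,2k-1$ in turn, let $U\subseteq V(H)$ be the set of vertices of odd degree in the current set $B_i$. Choose a $U$-join $J\subseteq T_i$ and move its edges from $B_i$ to $B_{i+1}$. At this moment $J\subseteq B_i$, since $B_i$ has so far only gained edges. Also $J\cap B_{i+1}=\emptyset$ by Lemma \ref{l:rows}(iii). So the move preserves the number of times each edge is covered. It changes no degree outside $V(H)$, and it makes $B_i$ eulerian.

At the end $B_0,\dots,B_{2k-1}$ are eulerian. Since $p$ is eulerian, so is $B_{2k}$.
\end{proof}

All edge cuts have even weight when $p$ is eulerian. Thus a cut of weight greater than $4k$ has weight at least $2(2k+1)$, and \cite{NW,T} gives the following.

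\begin{cor}\label{cor:faithful}
Let $p$ be an eulerian weight of a connected graph $G$ whose values are at most $k$. If every edge cut has weight greater than $4k$, then $(G,p)$ has a faithful cover.
\end{cor}

\end{document}
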